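# The sharp form of Zhang's global existence theorem, and finite-time blow-up for nonlinear Dirac equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved global existence for a class of nonlinear Dirac equations in one dimension, for bounded data of small charge. We replace the smallness assumption by an explicit optimal condition. We then determine all gauge-invariant polynomial Hamiltonians for which such a theorem holds. Finally, we construct finite-time blow-up from $C_c^\infty$ data of arbitrarily small charge. This applies to the potential $(|u|^2+|v|^2)(\bar uv+u\bar v)$, which answers a question of Pelinovsky and Huh–Pelinovsky. It also applies to the Soler model with any polynomial nonlinearity of degree higher than cubic, in every dimension.

## 1. Introduction

Consider
$$
i(u_t+u_x)=G_1(u,v),\qquad i(v_t-v_x)=G_2(u,v),\qquad (u,v)|_{t=0}=(u_0,v_0), \tag{1}
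$$
where $G_1,G_2:\mathbb C^2\to\mathbb C$ are smooth in the real sense and vanish at $0$. The *charge* of the data is $Q=\|u_0\|_2^2+\|v_0\|_2^2$.

We use the standard local theory, obtained by integrating along characteristics. Data in $L^2\cap L^\infty$ have a unique maximal solution in $C([0,T_*);L^2)\cap L^\infty_{\rm loc}([0,T_*);L^\infty)$. If $T_*<\infty$, its $L^\infty$ norm tends to infinity as $t\uparrow T_*$. Continuity and smoothness propagate, and uniqueness holds in backward light cones. Among uniformly bounded solutions, the dependence on the data is Lipschitz in $L^2$ on bounded time intervals.

A *potential* is a real polynomial $W$ in $u,\bar u,v,\bar v$ with $W(e^{i\theta}u,e^{i\theta}v)=W(u,v)$. It defines the charge-conserving Hamiltonian system (1) with
$$G_1=\partial_{\bar u}W,\qquad G_2=\partial_{\bar v}W.$$
We write $S=\bar uv+u\bar v$. A mass term corresponds to a multiple of $S$ in $W$.

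### Known results

Zhang [13] took $G=\nabla_{(\bar u,\bar v)}P(|u|^2,|v|^2)+F$, where $P$ is a real polynomial and $F$ is cubic with
$$|\bar uF_1|+|\bar vF_2|\le c|u|^2|v|^2.$$
For data in $L^2\cap L^\infty$ of sufficiently small charge, he proved global existence, boundedness and decay of the local charge.

Large data have been treated for particular charge-conserving systems, with or without mass.

- For $W=P(|u|^2,|v|^2)$, global existence in $H^1$ is proved in [12, Theorem 3.1], extending Delgado [3] and Goodman–Weinstein–Holmes [4].
- For the Thirring model $W=|u|^2|v|^2$, Candy [1] proved global existence in $L^2$.
- For the Gross–Neveu model $W=S^2$, Huh [7] proved it in $H^s$, $s>1/2$. Zhang–Zhao [14] and Huh–Moon [8] proved it in $L^2$.

Large-time behaviour of global solutions is studied in [15] and [6].

Pelinovsky [12] raised the possibility of blow-up for other potentials. Huh and Pelinovsky [9] describe global existence versus blow-up for $W=(|u|^2+|v|^2)S$, a model from photonic crystals, as a problem open for many years. They excluded self-similar blow-up with bounded profiles for $W=(|u|^2+|v|^2)^kS^l$. The blow-up results for nonlinear Dirac equations that I know of, such as [2], concern nonlinearities without gauge invariance.

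### New results

The first theorem contains Zhang's theorem and gives the optimal size condition.

**Theorem 1.** Suppose that for some $c_1,c_2>0$,
$$
2\operatorname{Im}(\bar uG_1)\le c_1|u|^2|v|^2,\qquad 2\operatorname{Im}(\bar vG_2)\le c_2|u|^2|v|^2. \tag{2}
$$
For $(u_0,v_0)\in L^2\cap L^\infty$ put
$$\kappa=e^{-c_2\|u_0\|_2^2/2}+e^{-c_1\|v_0\|_2^2/2}-1 .$$

(a) If $\kappa>0$, the solution is global, it is a limit of classical solutions in $C([0,T];L^2)$ for every $T$, and
$$
|u(t,x)|^2\le\kappa^{-1}|u_0(x-t)|^2,\qquad |v(t,x)|^2\le\kappa^{-1}|v_0(x+t)|^2\quad\text{a.e.} \tag{3}
$$
In particular, the charge in $\{|x|\le t-r(t)\}$ tends to $0$ whenever $r(t)\to\infty$.

(b) The system with $G_1=\frac i2c_1|v|^2u$ and $G_2=\frac i2c_2|u|^2v$ satisfies (2) and belongs to Zhang's class. For every pair of norms $\|u_0\|_2,\|v_0\|_2$ with $\kappa\le0$, it has $C_c^\infty$ data with these norms and $T_*<\infty$.

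Zhang's hypotheses imply (2) with $c_1=c_2=2c$. The condition $\kappa>0$ allows arbitrarily large charge, provided one component is small enough.

The second theorem identifies the Hamiltonians for which small charge implies global existence.

**Theorem 2.** For a potential $W$, the following are equivalent.

1. There is $\varepsilon>0$ such that all continuous compactly supported data with $Q<\varepsilon$ give global solutions.
2. All data in $L^2\cap L^\infty$ give global solutions.
3. $W=P(|u|^2,|v|^2)+\operatorname{Re}\big(m_1\bar uv+m_2(\bar uv)^2\big)$ for a real polynomial $P$ and some $m_1,m_2\in\mathbb C$.

The implication 3⇒2 follows the known argument of [3, 7]. The new part is 1⇒3.

The third theorem is the main result. Write $W=\sum W_{jk}$, where $W_{jk}$ is homogeneous of degree $j$ in $(u,\bar u)$ and of degree $k$ in $(v,\bar v)$.

**Theorem 3.** Suppose that the set $\{(j,k):j\ge3,\ W_{jk}\ne0\}$ is nonempty and contains no pair with $k=0$. Among its elements that maximize $(j-2)/k$, let $(a,b)$ be the one with the largest $k$. Suppose that $W_{ab}$ is not a function of $|u|,|v|$ alone.

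Then for every $\varepsilon>0$ there are data in $C_c^\infty(\mathbb R)$ with $Q<\varepsilon$ and $T_*<\varepsilon$.

**Corollary 4.** Let $m\in\mathbb R$.

(a) For $W=mS+(|u|^2+|v|^2)^kS^l$, all $C_c^\infty$ data give global solutions if and only if $l=0$, or $k=0$ and $l\le2$.

(b) For $W=mS+a_1|u|^2|v|^2+a_2S^2+a_3(|u|^2+|v|^2)S$, all $C_c^\infty$ data give global solutions if and only if $a_3=0$. If $a_3\ne0$ and $m=0$, blow-up occurs for data arbitrarily small in any given $H^s$.

(c) Let $\alpha_0,\dots,\alpha_n$ be anticommuting Hermitian matrices with square $I$, and let $f$ be a real polynomial of degree at least $2$. The Soler model
$$i\psi_t=-i\sum_{j=1}^n\alpha_j\partial_j\psi+\big(m-f(\psi^*\alpha_0\psi)\big)\alpha_0\psi$$
on $\mathbb R^n$, $n\ge1$, has $C_c^\infty$ data of arbitrarily small $L^2$ norm with no global smooth solution.

Part (a) decides the question for the whole family studied in [9].

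Theorem 3 has two limitations. It bounds the lifespan but does not describe the first singularity. It also does not cover the potential in (b) when a term $|u|^4+|v|^4$ is added. In that case Theorem 2 gives blow-up from continuous data when $a_3\neq0$, and I do not decide the question for smooth data.

**Idea of the blow-up proof.** Along the line $x=t$, the component $u$ solves an ODE driven by $v$. We prescribe $v$ on this line so that it vanishes to infinite order at a time $T$, but resonates with $u$ and drives it to infinity. After rescaling, this trajectory stays near a saddle point. On neighbouring lines $x-t=2y>0$, the solution leaves the saddle and stops growing at size $y^{-o(1)}$. This size is integrable in $y$ to every power, so the resulting Cauchy data are smooth.

## 2. Proof of Theorem 1

Cutting off and mollifying the data does not decrease $\kappa$ or increase the $L^\infty$ norms. By the local theory, it therefore suffices to prove (3) on $[0,T_*)$ for $C_c^\infty$ data.

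Put $f=c_2|u|^2$ and $g=c_1|v|^2$, with initial values $f_0,g_0$. By (2),
$$(\partial_t+\partial_x)f\le fg,\qquad(\partial_t-\partial_x)g\le fg. \tag{4}$$
The system with equality can be solved explicitly, an idea that goes back to Hasimoto [5]. Set $E(x)=\exp\frac12\int_0^x(f_0-g_0)$ and
$$
\Phi(t,x)=E(x-t)-\tfrac12\int_{x-t}^{x+t}g_0E=E(x+t)-\tfrac12\int_{x-t}^{x+t}f_0E .
$$
Then $(\partial_t+\partial_x)\Phi=-(g_0E)(x+t)$ and $(\partial_t-\partial_x)\Phi=-(f_0E)(x-t)$. So, while $\Phi>0$, the functions
$$\tilde f=(f_0E)(x-t)/\Phi,\qquad \tilde g=(g_0E)(x+t)/\Phi$$
solve (4) with equality and have initial values $f_0,g_0$.

Let $p=\frac12\int f_0$ and $q=\frac12\int g_0$. For $z\ge x-t$ we have
$$E(z)\le E(x-t)\,e^p\exp\Big(-\tfrac12\int_{x-t}^zg_0\Big).$$
Hence
$$
\Phi(t,x)/E(x-t)\ge1-e^p(1-e^{-q})=e^p\kappa. \tag{5}
$$
Symmetrically, $\Phi(t,x)/E(x+t)\ge e^q\kappa$.

If $\kappa>0$, it follows that $\tilde f\le f_0(x-t)/\kappa$ and $\tilde g\le g_0(x+t)/\kappa$ for all $t\geq0$. Since
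$$fg-\tilde f\tilde g\le g(f-\tilde f)_++\tilde f(g-\tilde g)_+,$$
Gronwall's inequality for $\|(f-\tilde f)_+\|_\infty+\|(g-\tilde g)_+\|_\infty$ gives $f\le\tilde f$ and $g\le\tilde g$. This proves (a).

For (b), take $u_0$ supported in $[-1,0]$ and $v_0$ supported in $[0,1]$. Then (5) is an equality at $(t,x)=(1,0)$, so $\Phi$ has a first zero at some time $t_1\le1$.

Suppose $T_*>1$. Equality holds in (4), so $(f,g)=(\tilde f,\tilde g)$ for $t<t_1$. Then $\partial_t\log\Phi=-(f+g)/2$ is bounded for $t<t_1$, which contradicts the vanishing of $\Phi$. ∎

## 3. From an ODE to the Cauchy problem

From now on $G$ comes from a potential. In the coordinates $\xi=(x+t)/2$, $y=(x-t)/2$, the system is
$$
u_\xi=-iG_1(u,v),\qquad v_y=iG_2(u,v). \tag{6}
$$
Fix $K,d\ge1$ such that
$$|G_j(z,w)|+|DG_j(z,w)|\le KM^d\qquad\text{whenever } M\ge1,\ |z|\le M,\ |w|\le1.$$
For $0<y<1$ put
$$\Lambda(y)=\exp\big((\log(1/y))^{3/4}\big).$$
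This function is decreasing, is at least $1$, and is $O(y^{-\eta})$ for every $\eta>0$.

Call $T\in(0,\frac14]$ *admissible* if $K\int_0^y\Lambda^d\le\sqrt y$ for $0<y\le T$. All sufficiently small $T$ are admissible.

Let $z[z_0,w]$ denote the maximal solution of
$$
z'(\xi)=-iG_1(z(\xi),w(\xi)),\qquad z(0)=z_0. \tag{7}
$$
An admissible $T$ satisfies $KT\le\frac12$. Therefore
$$
|z[0,w]|\le1\ \text{ up to time }T\quad\text{whenever }|w|\le1. \tag{8}
$$

**Lemma 5.** Let $T$ be admissible, and let $\phi,\beta\in C([0,T])$ with $|\beta|\le\frac12$. Let $N:[0,T)\to[1,\infty]$ be nondecreasing, and put
$$M(\xi,y)=\min\{\Lambda(y),N(\xi)\},\qquad\rho(\xi,y)=\min\{\sqrt y,\,KyN(\xi)^d\},$$
with $\rho(\xi,0)=0$. Assume:

- **(H1)** $z[\phi(0),\beta]$ blows up at a time $T_0\le T$.
- **(H2)** If $0<y\le T$ and $w\in C([0,T))$ satisfies $|w-\beta|\le\rho(\cdot,y)$, then $z[\phi(y),w]$ exists on $[0,T)$ and its modulus is at most $M(\cdot,y)$.

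Then there are continuous compactly supported data with $Q\le5\int_0^T\Lambda^2$ and $T_*\le T$. If $\phi$ and $\beta$ are $C^\infty$ on $[0,T]$, the data can be taken in $C_c^\infty$.

*Proof.* **Step 1: solving (6).** We construct a solution on $\Omega=[0,T_0)\times[0,T]$ with $u(0,y)=\phi(y)$ and $v(\xi,0)=\beta(\xi)$. Start with $v^0(\xi,y)=\beta(\xi)$ and define
$$
u^n(\cdot,y)=z[\phi(y),v^n(\cdot,y)],\qquad v^{n+1}(\xi,y)=\beta(\xi)+i\int_0^yG_2(u^n,v^n)(\xi,y')\,dy'.
$$

Suppose $v^n$ is continuous and $|v^n-\beta|\le\rho$. Then $|v^n|\le1$. By (H1) and (H2), $u^n$ is defined on $\Omega$, and $|u^n|\le M$ for $y>0$. To apply (H2) to a function $w$ given only on $[0,T_1]$, extend it by keeping $w-\beta$ constant.

The function $u^n$ is continuous by continuous dependence for (7). Also
$$|v^{n+1}-\beta|\le K\int_0^yM^d\,dy'\le\rho,$$
so the induction continues.

Fix $T_1<T_0$. The $u^n$ are uniformly bounded on $[0,T_1]\times[0,T]$. For small $y$ this follows from continuous dependence at $(\phi(0),\beta)$, because $|v^n-\beta|\le\sqrt y$. For the other $y$ it follows from $|u^n|\le\Lambda(y)$.

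By Gronwall's inequality in $\xi$, the quantities $D_n(y)=\sup_{\xi\le T_1}|v^{n+1}-v^n|$ satisfy $D_n(y)\le C\int_0^yD_{n-1}$. So the iterates converge locally uniformly to a continuous solution of (6) on $\Omega$, with
$$|u|\le\Lambda(y),\qquad|v|\le1.$$
If $\phi,\beta$ are smooth, the solution is smooth on $\Omega$. This follows by applying differentiability in parameters repeatedly to the two ODEs in (6).

**Step 2: regularity up to $\xi=T_0$.** We have $|u_\xi|\le K\Lambda^d$, and every power of $\Lambda$ is integrable. Gronwall's inequality in $y$ gives
$$|v(\xi,y)-v(\xi',y)|\le C\big(|\beta(\xi)-\beta(\xi')|+|\xi-\xi'|\big)\quad\text{on }\Omega.$$
On $\Omega'=\Omega\cap\{y\ge T_0/2\}$ the functions $u,v,u_\xi,v_y$ are bounded. There, Gronwall's inequality in $\xi$ gives
$$|u(\xi,y)-u(\xi,y')|\le C\big(|\phi(y)-\phi(y')|+|y-y'|\big).$$
Hence $(u,v)$ is uniformly continuous on $\Omega'$.

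In the smooth case, differentiate the second equation of (6) $k$ times in $\xi$, and use the first equation to eliminate the $\xi$-derivatives of $u$. This gives a real-linear ODE in $y$ for $\partial_\xi^kv$, with initial value $\beta^{(k)}(\xi)$. Its coefficients are $O(\Lambda^d)$. Its source is a polynomial in $u,v,\partial_\xi v,\dots,\partial_\xi^{k-1}v$ and their conjugates. By induction and the integrability of all powers of $\Lambda$, every $\partial_\xi^kv$ is bounded on $\Omega$.

The symmetric argument bounds every $\partial_y^ku$ on $\Omega'$. By (6), all other derivatives are polynomials in these. So all derivatives of $(u,v)$ are bounded on $\Omega'$.

**Step 3: the Cauchy data.** Take the trace of $(u,v)$ on $\xi=y$, that is, on $t=0$, $0\le x<2T_0$. By Step 2 it extends continuously, respectively smoothly, to $[0,2T_0]$. Its charge there is at most $4\int_0^T\Lambda^2$. Extend it to compactly supported data of the same regularity with $Q\le5\int_0^T\Lambda^2$.

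Suppose the corresponding solution had $T_*>T_0$. By uniqueness in backward cones, it would agree with $(u,v)$ on $\{0\le y\le\xi<T_0\}$. But $u(\cdot,0)=z[\phi(0),\beta]$ is unbounded. Hence $T_*\le T_0$. ∎

## 4. Proof of Theorem 2

Let
$$R=2\operatorname{Im}(\bar u\,\partial_{\bar u}W)=\partial_\theta W(e^{i\theta}u,v)\big|_{\theta=0}.$$
Gauge invariance gives
$$(\partial_t+\partial_x)|u|^2=R=-(\partial_t-\partial_x)|v|^2. \tag{9}$$
The implication 2⇒1 is trivial.

**3⇒2.** For $C_c^\infty$ data, integrating the conservation law in (9) over a backward cone gives
$$\int_0^t|v(s,x-t+s)|^2ds+\int_0^t|u(s,x+t-s)|^2ds\le Q/2.$$
Under condition 3 we have $|R|\le C(|u|^2+|v|^2+|u|^2|v|^2)$. Gronwall's inequality along characteristics yields
$$|u(t,x)|^2\le e^{C(t+Q)}\big(|u_0(x-t)|^2+CQ\big),$$
and similarly for $v$. By approximation these bounds hold for all data in $L^2\cap L^\infty$, so $T_*=\infty$.

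**1⇒3.** Suppose condition 3 fails. Each monomial $u^p\bar u^qv^{p'}\bar v^{q'}$ of $W$ has $p-q=q'-p'$, and it appears in $R$ multiplied by $i(p-q)$. The only such monomials with $p\neq q$, $p+q\le2$ and $p'+q'\le2$ are $\bar uv$, $(\bar uv)^2$ and their conjugates. So, after the exchange $(u,v,x)\mapsto(v,u,-x)$ if necessary, $R$ has degree $j\ge3$ in $(u,\bar u)$.

Let $k$ be least with $R_{jk}\ne0$. Then $k\ge1$. On the unit circle, $R_{jk}(1,\cdot)$ has mean zero and is not identically zero. Choose $\zeta$ with $|\zeta|=1$ and $R_{jk}(1,\zeta)>0$.

In (7), use the feedback $w=\zeta z|z|^{-1-1/(2k)}$. For large $|z|$,
$$
(|z|^2)'=R\big(|z|,\zeta|z|^{-1/(2k)}\big)\ge c|z|^{j-1/2}-C|z|^{j-1}\ge\tfrac c2|z|^{5/2}.
$$
So the solution starting at a large $z_0$ blows up at a time $T$, and $T\to0$ as $|z_0|\to\infty$. Let $\beta(\xi)$ be the value of $w$ along this solution, and set $\beta(T)=0$. For large $z_0$, the time $T$ is admissible, $\beta\in C([0,T])$, and $|\beta|\le\frac12$.

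The set of $\lambda\in[0,1]$ for which $z[\lambda z_0,\beta]$ exists on the closed interval $[0,T]$ is relatively open. It contains $0$ by (8), and it does not contain $1$. Let $\lambda_*>0$ be the least point of its complement, and choose $0=\lambda_0<\lambda_1<\cdots\uparrow\lambda_*$.

By continuous dependence and compactness, there are $M_n,\rho_n>0$ such that
$$|z[\lambda z_0,w]|\le M_n\ \text{ on }[0,T)\qquad\text{if }0\le\lambda\le\lambda_n\text{ and }|w-\beta|\le\rho_n.$$
Choose $T>y_1>y_2>\cdots\to0$ with $\Lambda(y_n)\ge M_n$ and $\sqrt{y_n}\le\rho_n$. Let $\lambda:[0,T]\to[0,\lambda_*]$ be continuous and nonincreasing, with $\lambda(y_{n+1})=\lambda_n$ for all $n\ge0$. Then $\lambda(0)=\lambda_*$.

Put $\phi(y)=\lambda(y)z_0$ and $N\equiv\infty$. Condition (H1) holds by the choice of $\lambda_*$. Condition (H2) holds for $y\geq y_1$ by (8), and on each $[y_{n+1},y_n]$ by the choice of $y_n$.

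Lemma 5 gives continuous compactly supported data with $T_*<\infty$. Their charge tends to $0$ as $T\to0$, so condition 1 fails. ∎

## 5. Proof of Theorem 3

We verify the hypotheses of Lemma 5 with smooth $\phi,\beta$ and arbitrarily small $T$. There are two parameters. A large number $s_0$ is fixed first, and a small number $\delta$ is fixed afterwards.

### 5.1. Rescaling

Complex conjugation of solutions replaces $W$ by $-W(\bar u,\bar v)$. So we may assume that $W_{ab}$ takes a positive value. By homogeneity and gauge invariance, there is $V_0\ne0$ with
$$W_{ab}(re^{i\theta},V_0)=\tfrac2ar^a(1-h(\theta)),\qquad h\ge0,\quad h(0)=0.$$
By hypothesis the trigonometric polynomial $h$ is not constant. So there are an integer $n\ge1$ and a number $\lambda>0$ with
$$h'(\theta)=a\lambda\theta^{2n-1}+O(\theta^{2n}).$$

Put $\sigma=(a-2)/b>0$. For $s\ge s_0$ define
$$
\xi=\int_{s_0}^s\tilde s^{-2b}d\tilde s,\qquad T=\int_{s_0}^\infty\tilde s^{-2b}d\tilde s,
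$$
$$
A=e^{2\sqrt s},\qquad\gamma=A_s/A=s^{-1/2},\qquad B=s^2A^{-\sigma}.
$$
We choose
$$\beta=Be^{-is}V_0,\qquad N=2A.$$
Since $\partial_\xi=s^{2b}\partial_s$, each $\xi$-derivative of $\beta$ is bounded by a power of $s$ times $A^{-\sigma}$. So $\beta$ extends to a $C^\infty$ function on $[0,T]$ that vanishes to infinite order at $T$. For large $s_0$, the time $T$ is admissible and as small as we like, $B$ is decreasing, and $|\beta|\le\frac12$.

In (7), write $z=Ae^{-is}U$ and $w=Be^{-is}V$. Then
$$
U_s=-\gamma U+iU-i\sum_{j\ge1,\ k}A^{j-2-\sigma k}s^{2(k-b)}\,\partial_{\bar u}W_{jk}(U,V). \tag{10}
$$
The coefficient of the $(a,b)$ term is $1$. For every other nonzero term, either $j-2-\sigma k<0$, or $j-2-\sigma k=0$ and $k<b$. So its coefficient is $O(s^{-2})$. If $j=1$, then $k\ge1$ by gauge invariance, and the coefficient is $O(s^{-2}A^{-1})$.

With $U=re^{i\theta}$, put
$$H(U)=|U|^2-W_{ab}(U,V_0)=r^2-\tfrac2ar^a+\tfrac2ar^ah(\theta).$$
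Equation (10) becomes
$$U_s=-\gamma U+i\partial_{\bar U}H+E(s,U)+e. \tag{11}$$
Here $E$ collects the terms with $(j,k)\neq(a,b)$, evaluated at $V=V_0$. The term $e$ is the change in the right side of (10) when $V_0$ is replaced by $V$.

In §5.2 and §5.3 we consider only times at which
$$|V-V_0|\le s^{-2}. \tag{12}$$
For $|U|\le2$ we then have, with constants independent of $s_0$,
$$
|E|+|D_UE|\le Cs^{-2},\qquad|e|\le C|V-V_0|,\qquad|E|+|e|\le Cs^{-2}(|U|+A^{-1}). \tag{13}
$$

### 5.2. A region in which growth stops

We use a potential well, in the spirit of Payne–Sattinger [11]. Let
$$H_*=1-\tfrac2a,\qquad D=\{U:\ r<1,\ H(U)<H_*\}.$$
For $0<r<1$,
$$I:=rH_r=2r^2(1-r^{a-2})+2r^ah\ge2r^2(1-r).$$
So $D$ is open and star-shaped about $0$. It contains the real interval $[0,1)$. Since $H\ge H_*$ on $r=1$, we have $H=H_*$ on $\partial D$.

**Lemma 6.** Let $s_0$ be large. If (12) holds on $[s_1,s_2]\subset[s_0,\infty)$ and $U(s_1)\in D$, then $U(s)\in D$ and $|z|\le CA(s_1)$ on $[s_1,s_2]$. The constant $C$ depends only on $W$ and $V_0$.

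*Proof.* The function $r^2-\frac2ar^a$ has value $H_*$ and derivative $0$ at $r=1$. Hence in $D$,
$$H_*-H\le C(1-r)^2,\qquad r^ah\le C(1-r)^2.$$
Since $h\ge0$, we also have $|h'|^2\le2\|h''\|_\infty h$. It follows that in $D$,
$$H_*r^2\le H\le Cr^2,\qquad|\nabla H|\le Cr(1-r),\qquad|2H-I|\le Cr^3.$$

The vector $i\partial_{\bar U}H$ is orthogonal to $\nabla H$. So whenever $|z|=Ar\ge1$, (11) and (13) give
$$
H_s\le-\gamma I+Cs^{-2}r^2(1-r)\le-(\gamma-Cs^{-2})I\le0. \tag{14}
$$
For large $s_0$, this applies whenever $H\ge H_*/2$. Therefore $U$ stays in $D$.

In $D\setminus\{0\}$,
$$
\frac1I-\frac1{2H}=\frac{2H-I}{2HI}\le\frac C{r(1-r)}\le\frac{C_1}{\sqrt{H(H_*-H)}}.
$$
Define
$$\Psi(H)=\tfrac12\log H+C_1\int_0^H\frac{d\nu}{\sqrt{\nu(H_*-\nu)}}.$$
Then $\Psi'(H)I\ge1$ and $\Psi(H)+\log A=\log|z|+O(1)$. By (14),
$$\frac d{ds}\big(\Psi(H)+\log A\big)\le Cs^{-2}\qquad\text{whenever }|z|\ge1.$$
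The right side is integrable. So $|z|\le C\max\{1,A(s_1)|U(s_1)|\}\le CA(s_1)$. ∎

### 5.3. The saddle

Without $E$ and $e$, equation (11) reads
$$r_s=-\gamma r-\tfrac1ar^{a-1}h'(\theta),\qquad\theta_s=1-r^{a-2}(1-h(\theta)).$$
Near $U=1$, introduce coordinates $Z=(X,Y)$ and a time $\tau$ by
$$
\epsilon=\gamma^{1/(2n-1)},\qquad r=1-\epsilon^nX,\qquad\theta=\epsilon Y,\qquad\tau=\int_{s_0}^s\epsilon^{n-1}d\tilde s.
$$
Since $\epsilon^{n-1}\ge s^{-1/4}$,
$$\tau\ge s^{3/4}-s_0^{3/4}. \tag{15}$$
The chain rule gives
$$
X_\tau=-\frac{r_s}\gamma-n\epsilon^{-n}\epsilon_sX,\qquad Y_\tau=\frac{\theta_s}{\epsilon^n}-\epsilon^{-n}\epsilon_sY,
$$
and $\epsilon^{-n}\epsilon_s=O(s^{-3/4})$. Taylor expansion and (13) now turn the full equation (11) into
$$
Z_\tau=F(Z)+\mathcal R(\tau,Z)+\tilde e,\qquad F(X,Y)=\big(1+\lambda Y^{2n-1},\ (a-2)X\big). \tag{16}
$$
The remainder $\mathcal R$ does not depend on $V$. On any fixed ball in the $Z$-plane,
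$$
\sup_{\tau\ge0}\|\mathcal R(\tau,\cdot)\|_{C^1}\to0\quad(s_0\to\infty),\qquad|\tilde e|\le Cs^{1/2}|V-V_0|\le Cs_0^{-3/2}. \tag{17}
$$
On such a ball we also have $\frac12\le|U|\le2$ once $s_0$ is large.

The field $F$ has a saddle at $(0,Y_*)$, where $Y_*=-\lambda^{-1/(2n-1)}$. Its eigenvalues are $\pm\mu$ with $\mu>0$, and it has an unstable eigenvector with both entries positive. Choose affine coordinates $(p,q)$ centred at the saddle with two properties:

- The linearization of $F$ is $(\mu p,-\mu q)$.
- The cone $\{p>0,\ |q|\le p\}$ lies in the quadrant $\mathcal C=\{X>0,\ Y>Y_*\}$.

The second property is arranged by shortening the stable basis vector.

Choose a small box $\mathcal B=\{|p|,|q|\le\varrho\}\subset\{Y<0\}$, and then take $s_0$ large. In $\mathcal B$, equation (16) has the form
$$
p_\tau=\mu p+g_1(\tau,p,q)+\tilde e_1,\qquad q_\tau=-\mu q+g_2(\tau,p,q)+\tilde e_2, \tag{18}
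$$
where $|g_i|,|\tilde e_i|\le\mu\varrho/4$, and each $g_i$ is $\mu/4$-Lipschitz in $(p,q)$ for the maximum norm. So trajectories can leave $\mathcal B$ only through the faces $p=\pm\varrho$, and they cross these faces transversally.

**The blow-up trajectory.** We use Ważewski's shooting argument. Take $V\equiv V_0$, and consider trajectories starting at $(p,0)$, $|p|\le\varrho$, at $\tau=0$. The values of $p$ that lead to exit through $p=\varrho$, and those that lead to exit through $p=-\varrho$, form two disjoint, nonempty, relatively open sets.

By connectedness, some $p_0\in(-\varrho,\varrho)$ belongs to neither set. Its trajectory $(p^0(\tau),q^0(\tau))$ stays in $\mathcal B$ for all $\tau\ge0$. Along it $|z|\ge A/2$, so $z$ blows up at $\xi=T$.

**Passage from the box to $D$.** The positive $p$-axis meets $\{Y=0\}$ at some $p=p_1>\varrho$. The set
$$\Sigma=\{p=\varrho,\ |q|\le\varrho\}\cup\{\varrho\le p\le p_1,\ q=0\}$$
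is a compact subset of $\mathcal C\cap\{Y\le0\}$, and it does not depend on $s_0$.

Both components of $F$ are positive in $\mathcal C$. So a trajectory of $F$ starting in $\Sigma$ keeps $X\ge c>0$. It reaches $Y=1$ within a uniformly bounded time $\tau_*$, and until then it stays in a fixed ball.

A point with $Y=0$ and $X>0$ in a fixed ball corresponds to $U\in(0,1)\subset D$. So (17) and Gronwall's inequality give the following for large $s_0$.

> **(P)** A solution of (16) that lies in $\Sigma$ at some time reaches a point with $U\in D$ within a further $\tau$-time $\tau_*$. Meanwhile $|U|\le2$.

We now fix $s_0$ so large that all of the above holds and, in addition,
$$\frac{d\log A}{d\tau}=\epsilon^n\le\frac{\mu}{4(d+\sigma)}. \tag{19}$$

### 5.4. Choice of $\phi$ and verification of the hypotheses

Choose a smooth curve $\Gamma:[0,\infty)\to\mathbb C$ with these properties:

- For $0\le\nu\le1$, $\Gamma(\nu)$ is the point $U$ whose coordinates at $s=s_0$ are $(p,q)=(p_0+\nu(p_1-p_0),0)$.
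- $\Gamma(\nu)\in D$ for $\nu\ge1$.
- $\Gamma(\nu)=0$ for $\nu\ge2$.

This is possible because $\Gamma(1)\in D$, and $D$ is open and connected. For small $\delta>0$ put
$$\phi(y)=A(s_0)e^{-is_0}\,\Gamma(y/\delta).$$
Then $\phi$ is smooth, and (H1) holds with $T_0=T$. For $y\ge2\delta$, (H2) follows from (8).

Now let $0<y<2\delta$ and $|w-\beta|\le\rho(\cdot,y)$. Write $z=z[\phi(y),w]$ and $L=\log(1/y)$. From here on, constants may depend on $s_0$, but not on $\delta$, $y$ or $w$. Taking $\delta$ small makes $L$ large.

Put $\eta=1/(2(d+\sigma))$ and $s_y=(\eta L/2)^2$, so that $A(s_y)=y^{-\eta}$. For $s\le s_y$,
$$
|V-V_0|\le\frac{Ky(2A)^d}{B}=CyA^{d+\sigma}s^{-2}\le C\sqrt y\,s^{-2}.
$$
So (12) holds on $[s_0,s_y]$ if $\delta$ is small. By (17) and (19), while the trajectory is in $\mathcal B$ and $s\le s_y$,
$$|\tilde e_i|\le C_0\,y\,e^{\mu\tau/4}. \tag{20}$$

**Step 1: entry into $D$.** We claim that $U(s_1)\in D$ for some $s_1\le CL^{4/3}<s_y$, and that $|U|\le2$ on $[s_0,s_1]$.

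If $y\ge\delta$, take $s_1=s_0$. If the initial point lies in $\Sigma$, use (P). Otherwise it lies in $\mathcal B$. In that case put
$$J=(p-p^0)-|q-q^0|,\qquad J(0)=(p_1-p_0)\,y/\delta.$$
As long as $J>0$, $s\le s_y$ and the trajectory is in $\mathcal B$, equations (18) and (20) give, almost everywhere,
$$
J_\tau\ge\tfrac\mu2(p-p^0)+\mu|q-q^0|-2C_0ye^{\mu\tau/4}\ge\tfrac\mu2J-2C_0ye^{\mu\tau/4}.
$$
Hence, for small $\delta$,
$$J(\tau)\ge ye^{\mu\tau/2}\Big(\frac{p_1-p_0}\delta-\frac{8C_0}\mu\Big)\ge ye^{\mu\tau/2}.$$
In particular $J$ stays positive, so the trajectory cannot leave through $p=-\varrho$.

Since $J\le2\varrho$ in $\mathcal B$, the trajectory reaches the face $p=\varrho$ at a time $\tau\le CL$. By (P) it enters $D$ by time $CL+\tau_*$. By (15), these times correspond to $s\le CL^{4/3}$. This is less than $s_y$ for large $L$, so the restriction $s\le s_y$ held throughout. The claim follows.

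**Step 2: the range $s\le s_y$.** Step 1 and Lemma 6 show that on $[s_0,s_y]$ we have $|z|\le2A=N$ and
$$|z|\le CA(s_1)\le\exp(CL^{2/3})\le\tfrac12\exp(L^{3/4})=\tfrac12\Lambda(y).$$

**Step 3: the range $s\ge s_y$.** Here
$$|w|\le|V_0|B(s_y)+\sqrt y\le CL^4y^{\eta\sigma}+\sqrt y\le y^{\eta\sigma/2}.$$
Gauge invariance gives $\operatorname{Im}(\bar zG_1(z,0))=0$. So, as long as $|z|\le\Lambda(y)$,
$$\frac{d|z|}{d\xi}\le|G_1(z,w)-G_1(z,0)|\le K\Lambda(y)^dy^{\eta\sigma/2}\le1.$$
Therefore $|z|\le\frac12\Lambda(y)+T<\Lambda(y)$ for all remaining $\xi<T$. In this range we also have $\Lambda(y)\le y^{-\eta}\le N$.

This proves (H2). Lemma 5 gives $C_c^\infty$ data with $T_*\le T$ and $Q\le5\int_0^T\Lambda^2$. Both bounds tend to $0$ as $s_0\to\infty$. ∎

## 6. Proof of Corollary 4

All the global existence statements follow from Theorem 2.

**(a)** In the remaining cases, $l\ge1$ and $2k+l\ge3$. Every term of $W$ then has positive degree in $(v,\bar v)$. The leading pair is $(a,b)=(2k+l,l)$, with $W_{ab}=|u|^{2k}S^l$. So Theorem 3 applies.

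**(b)** If $a_3\ne0$, the only term with $j\ge3$ is $W_{31}=a_3|u|^2S$, and Theorem 3 applies. If also $m=0$, then $\lambda^{1/2}(u,v)(\lambda t,\lambda x)$ is again a solution that blows up in finite time. For $s\ge0$, the $H^s$ norm of its data tends to $\sqrt Q$ as $\lambda\to0$, and $Q$ is arbitrarily small.

**(c)** Choose a unit vector $\mathbf e$ with $\alpha_1\mathbf e=\mathbf e$. Then $\alpha_0\mathbf e$ is a unit eigenvector of $\alpha_1$ with eigenvalue $-1$. The ansatz
$$\psi=u(t,x_1)\,\mathbf e+v(t,x_1)\,\alpha_0\mathbf e$$
gives $\psi^*\alpha_0\psi=S$. It reduces the equation to (1) with $W=mS-\int_0^Sf$. Here $a=b=\deg f+1\ge3$, and $W_{ab}$ is a nonzero multiple of $S^a$. So Theorem 3 gives a solution with $T_*<1$ and arbitrarily small charge.

If $n\ge2$, multiply its data by a fixed smooth cutoff in $x'=(x_2,\dots,x_n)$ that equals $1$ for $|x'|\le1$. This multiplies the charge by a fixed constant. By finite speed of propagation, a global smooth solution with these data would agree with the planar solution on $\{x'=0,\ t<T_*\}$. The planar solution is unbounded on a bounded subset of that set, a contradiction. ∎

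The model in (c) is that of Soler [10], with a general polynomial self-interaction.
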